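\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title{Robin eigenvalues on subanalytic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded subanalytic (for example, semialgebraic) domain with arbitrary boundary singularities. We study the eigenvalues $E_j(\alpha)$ of the Laplacian in $\Omega$ with the Robin condition $\partial_{\mathbf n}u=\alpha u$ as $\alpha\to+\infty$. We prove that either $-E_j(\alpha)$ exceeds every power of $\alpha$, or there is a rational number $\nu\ge2$ such that each $E_j(\alpha)$ equals $-\alpha^\nu$ up to logarithmic factors. In the second case the eigenvalue counting functions also obey power laws, and all the exponents are given by a piecewise linear min-max problem. As a consequence, the Steklov eigenvalues satisfy the Weyl law whenever $(N-2)\nu<2(N-1)$, and this threshold is optimal. Examples show that both logarithmic factors and exponentially large eigenvalues do occur.
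\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain whose boundary is smooth near almost every point with respect to the $(N-1)$-dimensional Hausdorff measure $\sigma$. For $\alpha>0$, the Laplacian $Q^\Omega_\alpha$ with the Robin condition $\partial_{\mathbf n}u=\alpha u$, where $\mathbf n$ is the outer normal, corresponds to the quadratic form
\[
q^\Omega_\alpha(u,u)=\int_\Omega|\nabla u|^2\,dx-\alpha\int_{\partial\Omega}u^2\,d\sigma,
\]
defined on the functions $u\in H^1(\Omega)$ with square integrable trace. We write $E_j(Q^\Omega_\alpha)\in[-\infty,+\infty)$ for the min-max values of this form, and $\cN(Q^\Omega_\alpha,E)$ for the supremum of the dimensions of the subspaces on which $q^\Omega_\alpha(u,u)<E\|u\|^2_{L^2(\Omega)}$ for $u\ne0$. If the trace operator $H^1(\Omega)\to L^2(\partial\Omega)$ is compact, then $Q^\Omega_\alpha$ is self-adjoint and semibounded, and the negative $E_j(Q^\Omega_\alpha)$ are its negative eigenvalues. The number $\cN(Q^\Omega_\alpha,0)$ counts the Steklov eigenvalues of $\Omega$ below $\alpha$.

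The behavior of these quantities for $\alpha\to+\infty$ depends on the singularities of the boundary. On Lipschitz domains $E_1(Q^\Omega_\alpha)$ is of order $-\alpha^2$, and the coefficient was found for $C^1$ domains in \cite{luzhu} and for corner domains in \cite{lp,bp}. Kova\v r\'\i k and Pankrashkin \cite{kp} showed that a peak $|x'|<x_1^p$ with $1<p<2$ produces eigenvalues of order $-\alpha^{2/(2-p)}$, and that the number of eigenvalues below a suitable multiple of $-\alpha^{p+1}$ is of order $\alpha^{(p-1)/2}$. For $p\ge2$ and large $\alpha$ the form is not semibounded \cite{dan,nt}. Later works treat non-isotropic peaks \cite{vog}, peaks with general cross-sections \cite{ps}, and a magnetic analogue \cite{koe}.

Each of these results concerns an isolated peak of a prescribed shape. However, even a domain given by polynomial inequalities can have cuspidal edges, sheets of vanishing thickness, or thin parts attached along still thinner seams, and such features can be nested. It is therefore natural to ask whether a general law stands behind the exponents $2$ and $2/(2-p)$. We establish such a law under the following hypothesis.

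\begin{assumption}\label{ass}
The bounded domain $\Omega$ is subanalytic and coincides with the interior of its closure.
\end{assumption}

Bounded subanalytic sets include the finite unions of bounded sets defined by finitely many inequalities between polynomials, or between real-analytic functions on $\R^N$. Under Assumption~\ref{ass}, outside a closed set of dimension at most $N-2$ the boundary is an analytic hypersurface with $\Omega$ on one side, so traces are defined $\sigma$-almost everywhere. No condition is imposed at the remaining points.

We write $f\asymp g$ if $f/g$ lies between two positive constants. We write $f\approx g$ if there is $C>0$ such that $(\log\alpha)^{-C}\le f/g\le(\log\alpha)^C$ for all large $\alpha$. Our first result describes the individual eigenvalues.

\begin{theorem}\label{thm1}
Under Assumption~\ref{ass}, exactly one of the following holds.
\begin{itemize}
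\item[(A)] The trace operator is compact, and there is a rational number $\nu\ge2$ such that
\[
-E_j(Q^\Omega_\alpha)\approx\alpha^\nu\quad\text{for every fixed } j\in\N.
\]
\item[(B)] For every $j\in\N$ there is $c_j>0$ such that $-\infty\le E_j(Q^\Omega_\alpha)\le-\exp(c_j\alpha^{1/N})$ for all large $\alpha$.
\end{itemize}
\end{theorem}

In case (A) we also obtain the distribution of the negative spectrum.

\begin{theorem}\label{thm2}
In case {\rm(A)} there is a non-increasing function $\theta:[0,\nu)\to(0,\infty)$, made of finitely many affine pieces with rational coefficients and rational endpoints, such that
\[
\cN(Q^\Omega_\alpha,-\alpha^s)\approx\alpha^{\theta(s)}
\]
whenever $\theta$ is continuous at $s$. Moreover, $\cN(Q^\Omega_\alpha,0)\approx\alpha^d$ with $d:=\theta(0)$.
\end{theorem}

The growth of the lowest eigenvalue turns out to control the whole Steklov spectrum. Let $w_N$ be the volume of the unit ball of $\R^{N-1}$ divided by $(2\pi)^{N-1}$.

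\begin{theorem}\label{thm3}
In case {\rm(A)} one has
\[
N-1\le d\le\max\Big\{N-1,\ \frac{(N-2)\nu}{2}\Big\}.
\]
If $(N-2)\nu<2(N-1)$, then the Weyl law holds:
\[
\cN(Q^\Omega_\alpha,0)=w_N\,\sigma(\partial\Omega)\,\alpha^{N-1}+o(\alpha^{N-1}),\qquad\alpha\to+\infty.
\]
\end{theorem}

The last result shows that this threshold, the logarithms, and the semibounded domains of type (B) are not artifacts of the method.

\begin{theorem}\label{thm4}
There are semialgebraic domains satisfying Assumption~\ref{ass} with each of the following properties:
\begin{enumerate}
\item[(a)] $N\ge3$, $\nu$ is any prescribed rational number larger than $\frac{2(N-1)}{N-2}$, and $d=\frac{(N-2)\nu}{2}>N-1$;
\item[(b)] $N=3$ and $-E_1(Q^\Omega_\alpha)\asymp\alpha^2\log\alpha$ for large $\alpha$;
\item[(c)] $N=4$, $E_1(Q^\Omega_\alpha)$ is finite for all $\alpha$, and $\log\big(-E_1(Q^\Omega_\alpha)\big)\asymp\alpha$ for large $\alpha$.
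\end{enumerate}
\end{theorem}

\begin{rem}
The numbers $\nu$, $\theta(s)$ and $d$ are bi-Lipschitz invariants of $\Omega$. They are computed by formula \eqref{eq-exp} below, and Subsection~\ref{ss-ex} shows how the exponents of \cite{kp} arise from it. Theorems~\ref{thm1} and~\ref{thm2} determine neither the powers of the logarithm nor the leading coefficients, so for an isolated peak they are less precise than \cite{kp}. By Theorem~\ref{thm4}(b), a pure power asymptotics is false in general.
\end{rem}

\begin{rem}
The Weyl law for the Steklov problem was proved by Agranovich \cite{agr} for Lipschitz boundaries which are smooth outside a closed null set, and by Rozenblum \cite{roz} for all Lipschitz domains. Karpukhin, Lagac\'e and Polterovich \cite{klp} obtained it for rough surfaces, including planar domains with mild cusps, by conformal methods. Theorem~\ref{thm3} covers non-Lipschitz domains in every dimension. For the Neumann problem, a threshold of a similar nature was found by Netrusov and Safarov \cite{ns}.
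\end{rem}

\begin{rem}
The geometric input of the proof is due to Valette \cite{val,val2}, and Proposition~\ref{prop-model} is a variant of his Lipschitz triangulations. Estimating a network by the worst link on the best path is a familiar idea from percolation and metastability \cite{ahl,hs}. Counting eigenvalues by piecewise constant approximation goes back to Birman and Solomyak \cite{bs}. Traces of $W^{1,p}$ functions on subanalytic sets were studied for large $p$ in \cite{vv}.
\end{rem}

\section{\bf Scheme of proof}\label{sec-scheme}

We first bring $\Omega$ to a normal form by a bi-Lipschitz map. In logarithmic coordinates the quadratic form then has weights which are exponentials of piecewise linear functions, and we read off the spectrum from these functions.

From now on $\log$ is the logarithm to base $2$. The letter $C$ and the implicit constants depend only on the domain unless stated otherwise. For the vectors denoted by $z$, $y$, $m$, $n$, the symbol $|\cdot|$ means the sum of the absolute values of the coordinates.

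\subsection{Model domains}

Write $x_{<i}=(x_1,\dots,x_{i-1})$. A \emph{system of walls} consists, for each $i=1,\dots,N$, of Lipschitz functions $\xi_{i,0}\le\dots\le\xi_{i,m_i}$ on $\R^{i-1}$ (constants if $i=1$). The hypersurfaces $x_i=\xi_{i,j}(x_{<i})$ are the \emph{walls} of level $i$, and the differences $\xi_{i,j+1}-\xi_{i,j}$ are the \emph{gaps} of level $i$. A \emph{cell} of $\R^i$ is a non-empty set of the form
\[
\big\{x\in\R^i:\ \xi_{q,j_q}(x_{<q})<x_q<\xi_{q,j_q+1}(x_{<q}),\ \ q=1,\dots,i\big\}.
\]
On a cell we put $h_q=\xi_{q,j_q+1}-\xi_{q,j_q}$ and introduce coordinates $s_q\in(0,1)$ and $z_q\in\R$ by
\begin{equation}\label{eq-coord}
x_q=\xi_{q,j_q}(x_{<q})+s_q\,h_q(x_{<q}),\qquad z_q=\log\frac{s_q}{1-s_q}.
\end{equation}
A function $f\ge0$ is \emph{power-like} on a cell if either $f\equiv0$ or $f\asymp2^{-\eta(z)}$ there, where $\eta$ is built from linear forms with rational coefficients by finitely many sums, maxima and minima. Such an $\eta$ is Lipschitz and positively homogeneous. The system of walls is \emph{power-like} if each gap of level $i$ is power-like on each cell of $\R^{i-1}$. In that case $z$ identifies every cell of $\R^i$ with a copy of $\R^i$.

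A \emph{model domain} is a bounded domain $\Omega$, equal to the interior of its closure, together with a power-like system of walls such that $\partial\Omega$ meets no cell and $\overline\Omega$ lies strictly between the first and the last wall of each level.

\begin{prop}\label{prop-model}
Under Assumption~\ref{ass}, there is a bi-Lipschitz homeomorphism of $\R^N$ which maps $\Omega$ onto a model domain.
\end{prop}

For $\kappa\ge0$ put
\[
\cE_\kappa(u)=\int_\Omega\big(|\nabla u|^2+2^\kappa u^2\big)\,dx .
\]
A bi-Lipschitz map changes $\cE_\kappa(u)$ and $\int_{\partial\Omega}u^2d\sigma$ by bounded factors only, uniformly in $\kappa$. Hence we may assume that $\Omega$ is a model domain when comparing these two forms.

On each cell of $\R^N$ write $h_i\asymp2^{-\eta_i}$, with $\eta_i$ depending only on $z_{<i}$, and set
\[
\tau_i=\eta_i+|z_i|,\qquad\omega=\tau_1+\dots+\tau_N,\qquad r_i=\omega-2\tau_i.
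\]
The cells are bounded, so $\eta_i\ge0$. Therefore
\begin{equation}\label{eq-two}
\omega\ge|z|,\qquad r_i+r_l=2\sum_{q\ne i,l}\tau_q\ge0\quad\text{for } i\ne l.
\end{equation}
We also use the Lipschitz functions $d_i(x)=\min_j|x_i-\xi_{i,j}(x_{<i})|$ on $\R^N$.

\begin{lemma}\label{lem-geom}
For a model domain the following holds.
\begin{enumerate}
\item[(a)] On each cell, $d_i\asymp2^{-\tau_i}$, $\ dx\asymp2^{-\omega}dz$ and $|\nabla u|^2dx\asymp\sum_i2^{-r_i}|\partial_{z_i}u|^2dz$.
\item[(b)] The closed set $S$ on which at least two of the $d_i$ vanish satisfies $\sigma(S)=0$. The points of $\overline\Omega$ at which exactly one $d_i$ vanishes form finitely many \emph{faces}. A face $F$ with \emph{normal direction} $i$ consists of the limits of all half-lines $z_i\to+\infty$, or of all half-lines $z_i\to-\infty$, in some cell. It is parametrized by $y=(z_q)_{q\ne i}\in\R^{N-1}$. Either $F\subset\partial\Omega$, or $F\subset\Omega$ separates two cells of $\Omega$ which induce the same coordinate $y$ on it.
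\item[(c)] On the half-line going from $z_i=0$ to the point $y\in F$ one has $\eta_q=O(|y|)$ for all $q$. The sum $\sum_{q\ne i}\tau_q$ has a limit $b_F(y)\ge|y|$ along it, and $d\sigma\asymp2^{-b_F(y)}dy$ on $F$.
\item[(d)] Let an arc of a coordinate line in direction $i$ be given, possibly crossing faces. Its Euclidean length is at most $C\sup d_i$, the supremum being taken over the arc.
\end{enumerate}
\end{lemma}

\subsection{Paths and exponents}

One may think of the unit cubes in the variable $z$ as the nodes of an electric network with resistance $2^{r_i}$ in direction $i$. Let $c\in\R$. A \emph{$c$-step in direction $i$} is one of the following sets, provided that $r_i<c$ on it:
\begin{itemize}
\item a closed segment parallel to the $z_i$-axis in a cell of $\Omega$;
\item a pair of closed half-lines parallel to the $z_i$-axis, in two cells of $\Omega$, which meet at a point of a face.
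\end{itemize}
A \emph{$c$-path} is a finite, possibly empty, chain of $c$-steps. The endpoints of the steps are its \emph{vertices}. A $c$-path from a point $y$ of a face $F\subset\partial\Omega$ begins, in addition, with a closed half-line issuing from $y$ on which $r_i<c$, where $i$ is the normal direction. Such half-lines exist for each $c$ by Lemma~\ref{lem-geom}(c). We denote by $\cK_c=\cK_c(F,y)$ the set of the endpoints of all these paths.

Let $\kappa\ge0$, and let $n=(n_q)_{q\ne i}\in[0,\infty)^{N-1}$. The number $2^{n_q}$ will play the role of a frequency in direction $q$. Put $J=\{q:n_q>0\}$ and define
\begin{gather*}
g(z)=\min\Big\{\omega(z)-\kappa,\ \min_{q\in J}\big(r_q(z)-2n_q\big)\Big\},\\
\gamma=\inf\big\{c:\ g<c\text{ somewhere on }\cK_c\big\},\qquad A_F(y,n,\kappa)=b_F(y)-\gamma.
\end{gather*}
The values of $c$ in the definition of $\gamma$ form an open interval $(\gamma,+\infty)$. Hence
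\begin{equation}\label{eq-trap}
A_F(y,n,\kappa)\le a\quad\Longleftrightarrow\quad g\ge c\ \text{ on }\cK_c\ \text{ for } c=b_F(y)-a.
\end{equation}
Throughout the paper we use the shorthand
\[
L=2+|y|+|n|+\kappa.
\]

We call a set \emph{conic} if it is a finite union of sets defined by finitely many homogeneous linear equations and strict inequalities with rational coefficients. By Fourier--Motzkin elimination, conic sets are stable under Boolean operations and projections, and therefore under quantifiers over real variables. A function with a conic graph is given by rational linear forms on finitely many conic sets; see \cite[Chapter~1]{vdd}.

\begin{lemma}\label{lem-A}
Let $F\subset\partial\Omega$ be a face with normal direction $i$.
\begin{enumerate}
\item[(a)] The function $A_F$ is real-valued and has a conic graph. It is non-decreasing in $\kappa$ and in each $n_q$, and it is Lipschitz in $y$ uniformly in $(n,\kappa)$. Moreover, $A_F(0,n,\kappa)=\max\{\kappa/2,\max_qn_q\}$. In particular, $|\gamma|\le CL$.
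\item[(b)] There is a $(\gamma+1)$-path from $y$ to a point with $g<\gamma+1$ whose vertices all satisfy $|z|\le CL$.
\item[(c)] If $A_F(y,0,\kappa)\le a$, then there is $q\ne i$ such that $A_F(y,he_q,\kappa)\le a+2h$ for all $h\ge0$, where $e_q$ is the $q$th coordinate vector. If in addition $a<b_F(y)$, then $q$ can be chosen so that $y_q\ne0$ and $A_F(y,he_q,2|y_q|)\le a+2h$ for all $h\ge0$.
\end{enumerate}
\end{lemma}

We say that $\Omega$ is \emph{subcritical} if $A_F(y,0,0)>0$ for all faces $F\subset\partial\Omega$ and all $y\ne0$. In that case $A_F\ge|y|/C$ by continuity, homogeneity and monotonicity. Since also $A_F\ge(|n|+\kappa)/C-C|y|$, we obtain
\begin{equation}\label{eq-coer}
|y|+|n|+\kappa\le C\,A_F(y,n,\kappa).
\end{equation}
Define
\[
\Theta(a,\kappa)=\sup\big\{|n|:\ A_F(y,n,\kappa)\le a\text{ for some $F$ and $y$}\big\},\qquad\sup\emptyset=-\infty.
\]
The main work, carried out in Section~\ref{sec-main}, is the proof of the following estimates.

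\begin{prop}\label{prop-main}
There is $C>0$ with the following properties.
\begin{enumerate}
\item[(a)] For any $F,y,n,\kappa$ and any $\alpha\ge CL^N2^{A_F(y,n,\kappa)}$ one has $\cN(Q^\Omega_\alpha,-2^\kappa)\ge2^{|n|}$.
\item[(b)] If $\Omega$ is subcritical, then the trace operator is compact, and for $a=\log\alpha\ge C$ and all $\kappa\ge0$ one has
\[
\cN(Q^\Omega_\alpha,-2^\kappa)\le a^C\,2^{\Theta(a+C\log a,\,\kappa)}.
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Suppose first that $\Omega$ is not subcritical. Then $A_F(y,0,0)\le0<b_F(y)$ for some $F$ and $y\ne0$. Lemma~\ref{lem-A}(c) and homogeneity give $q$ with $y_q\ne0$ such that
\[
A_F\big(\lambda y,(\log j)e_q,2\lambda|y_q|\big)\le2\log j\quad\text{for all }\lambda>0,\ j\in\N.
\]
Proposition~\ref{prop-main}(a) applies if $\lambda$ is a small multiple of $\alpha^{1/N}$, depending on $j$, and $\alpha$ is large. This gives (B).

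Now let $\Omega$ be subcritical. We define
\begin{equation}\label{eq-exp}
\frac1\nu=\min_{F,\,y}A_F(y,0,1),\qquad\theta(s)=\Theta(1,s).
\end{equation}
By Lemma~\ref{lem-A}(a) and \eqref{eq-coer}, the minimum is attained at some $(F,y_*)$ and is a rational number in $(0,\frac12]$. By Lemma~\ref{lem-A}(c) and homogeneity, for some $q$ one has
\begin{equation}\label{eq-star}
A_F(\kappa y_*,he_q,\kappa)\le\kappa/\nu+2h\quad\text{for all }\kappa,h\ge0.
\end{equation}

Put $a=\log\alpha$ and $a_\pm=a\pm C\log a$ with a sufficiently large $C$. For $\kappa>\nu a_+$ we have $\Theta(a_+,\kappa)=-\infty$, so Proposition~\ref{prop-main}(b) gives $E_1(Q^\Omega_\alpha)\ge-2^{\nu a_+}$. On the other hand, Proposition~\ref{prop-main}(a) and \eqref{eq-star}, with $h=\log j$ and $\kappa=\nu a_-$, give $E_j(Q^\Omega_\alpha)\le-2^{\nu a_-}$ for large $\alpha$. Thus (A) holds, and Theorem~\ref{thm1} is proved.

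On $[0,\nu)$ the function $\theta$ is finite by \eqref{eq-coer} and positive by \eqref{eq-star}. It is non-increasing. It is piecewise affine with rational data, because $\Theta$ has a conic graph. By Proposition~\ref{prop-main} and \eqref{eq-coer},
\[
\Theta(a_-,sa)-1\le\log\cN(Q^\Omega_\alpha,-\alpha^s)\le\Theta(a_+,sa)+C\log a.
\]
If $s=0$, or if $\theta$ is continuous at $s$, then
\[
\Theta(a_\pm,sa)=a_\pm\,\theta(sa/a_\pm)=a\,\theta(s)+O(\log a).
\]

It remains to pass from the threshold $-1$ to the threshold $0$. We use Maz'ya's inequality \cite{maz},
\begin{equation}\label{eq-maz}
\|u\|_{L^{2N/(N-1)}(\Omega)}\le C\big(\|\nabla u\|_{L^2(\Omega)}+\|u\|_{L^2(\partial\Omega)}\big).
\end{equation}
It holds on the whole form domain. Indeed, almost every line parallel to a coordinate axis avoids the singular part of $\partial\Omega$, so one can apply the Sobolev inequality in $BV(\R^N)$ to $u^2$ extended by zero. For $\alpha\ge1$, inequality \eqref{eq-maz} gives
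\[
\cN(Q^\Omega_\alpha,-1)\le\cN(Q^\Omega_\alpha,0)\le\cN(Q^\Omega_{C\alpha},-1),
\]
which completes the proof of Theorem~\ref{thm2}. \qed

\subsection{Outline of the paper}

Section~\ref{sec-aux} contains the proofs of Proposition~\ref{prop-model} and of Lemmas~\ref{lem-geom} and~\ref{lem-A}. Proposition~\ref{prop-main} is proved in Section~\ref{sec-main}. Theorems~\ref{thm3} and~\ref{thm4} are proved in Section~\ref{sec-last}.

\section{\bf Auxiliary results}\label{sec-aux}

\subsection{Reduction to a model domain}

In this subsection, unbounded subanalytic sets and functions are understood to be globally subanalytic. We use two results of Valette; see \cite{val} and the exposition in \cite{val2}.

\begin{prop}\label{prop-val}
Let $i\ge1$.
\begin{enumerate}
\item[(a)] Let $Z\subset\R^i$ be subanalytic with empty interior. There is a subanalytic bi-Lipschitz homeomorphism of $\R^i$ which maps $Z$ into a finite union of graphs of subanalytic Lipschitz functions $\R^{i-1}\to\R$.
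\item[(b)] Let $f:\R^i\to[0,\infty)$ be subanalytic. There is a finite subanalytic partition of $\R^i$ such that on each part either $f\equiv0$ or $f\asymp\prod_k\dist(\cdot,W_k)^{a_k}$, with finitely many subanalytic sets $W_k$ and rational numbers $a_k$.
\end{enumerate}
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop-model}]
We prove the following claim by induction on $i$. Suppose we are given a compact set in $\R^i$ and finitely many subanalytic functions $f\ge0$ on $\R^i$. Then, after a subanalytic bi-Lipschitz change of variables, there is a power-like system of walls in $\R^i$ such that each $f$ is power-like on each cell and the compact set lies strictly between the extreme walls of each level. The proposition follows by applying the claim to $\overline\Omega$ and $f=\dist(\cdot,\partial\Omega)$. For $i=0$ there is nothing to prove.

Apply Proposition~\ref{prop-val}(b) to each $f$, taking the sets $W_k$ closed. Let $Z$ be the union of the boundaries of all the $W_k$ and of all parts of the partitions. Bi-Lipschitz maps change distances by bounded factors. Hence, by Proposition~\ref{prop-val}(a), we may assume that $Z$ is covered by the graphs of Lipschitz functions $\xi_{i,j}$. We rearrange these functions pointwise in increasing order, and we add one more on each side to enclose the compact set.

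For $W=W_k$ let $W^j\subset\R^{i-1}$ be the projection of the intersection of $\partial W$ with the $j$th graph. Since the graphs are Lipschitz, for $x\notin W$ we have
\begin{equation}\label{eq-dist}
\dist(x,W)\asymp\min_{j:\,W^j\ne\emptyset}\Big(|x_i-\xi_{i,j}(x_{<i})|+\dist(x_{<i},W^j)\Big).
\end{equation}
Apply the induction hypothesis to the gaps of level $i$, the functions $\dist(\cdot,W^j)$ and the projection of the compact set. Extend the resulting change of variables by leaving $x_i$ unchanged. The $\xi_{i,j}$ remain Lipschitz, and \eqref{eq-dist} remains true.

A cell of $\R^i$ is connected and avoids $Z$. So it lies in one part of each partition, and it is either inside or outside each $W$. On the cell, $|x_i-\xi_{i,j}|$ is the sum of $s_ih_i$ or $(1-s_i)h_i$ and of some gaps. The functions $s_i$ and $1-s_i$ are power-like. Sums, minima and products of power-like functions are power-like, and so are rational powers of positive ones. By \eqref{eq-dist}, each $f$ is power-like on the cell.
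\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem-geom}]
On a cell, $d_i=h_i\min\{s_i,1-s_i\}\asymp2^{-\tau_i}$. Differentiation of \eqref{eq-coord} gives, almost everywhere,
\[
dx_i=t_i\,dz_i+\sum_{q<i}O(1)\,dx_q,\qquad t_i=(\ln2)\,h_is_i(1-s_i)\asymp2^{-\tau_i}.
\]
So the Jacobi matrix is the product of a unipotent triangular matrix, bounded together with its inverse, and of $\operatorname{diag}(t_i)$. This proves (a).

Two walls of different levels intersect in a Lipschitz graph over $N-2$ variables, whence $\sigma(S)=0$. Suppose that only $d_i$ vanishes at $x\in\overline\Omega$. Then $x_{<i}$ lies in a cell of $\R^{i-1}$, over which any two walls of level $i$ coincide or are disjoint. Hence a neighborhood of $x$ is divided by one wall into parts of two cells, and these have the same indices $j_q$ for $q\ne i$.

In each of the two cells, $x$ is the limit of a half-line $\pm z_i\to+\infty$ along which all $h_q$ have positive limits. As $\eta_q$ is Lipschitz and homogeneous,
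\[
\eta_q(z)=|z_i|\,\eta_q(\pm e_i)+O(|y|)\quad\text{for }\pm z_i\ge0.
\]
Thus $\eta_q(\pm e_i)=0$, and the $h_q$ have positive limits along all parallel half-lines as well. The limit points form the face. It is given by \eqref{eq-coord} with $s_i\in\{0,1\}$, by the same formulas from both sides, and the map $s\mapsto x$ is locally bi-Lipschitz up to it. If both cells lie in $\Omega$, then so does the face, because $\Omega$ is the interior of its closure. Otherwise the face lies in $\partial\Omega$. The surface measure is computed as in (a). This proves (b) and (c).

Along an arc in direction $i$ the point $x_{<i}$ is fixed, and $x$ is a Lipschitz function of $x_i$. The range of $x_i$ is an interval contained in the $(\sup d_i)$-neighborhood of the $m_i+1$ numbers $\xi_{i,j}(x_{<i})$. This proves (d).
\end{proof}

\subsection{Piecewise linearity}

The number of steps in a $c$-path is not bounded a priori. The next lemma shows that the existence of a path is nevertheless a finite condition.

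Let $I\subset\{1,\dots,N\}$ and $T\in(0,\infty]$. For points $z,z'$ of given cells of $\Omega$ with $|z|,|z'|<T$, write $z\sim_Iz'$ if they are joined by a $c$-path whose directions belong to $I$ and whose vertices satisfy $|\cdot|<T$. The coordinates $z_q$ with $q\notin I$ are constant on each equivalence class. We call a class \emph{full} if for each $i\in I$ it contains a point at which $r_i<c$.

\begin{lemma}\label{lem-conic}
A full class is open in the slice obtained by fixing the coordinates $z_q$, $q\notin I$. For each pair of cells, the set $\{(z,z',c,T):T<\infty,\ z\sim_Iz'\}$ is conic.
\end{lemma}

\begin{proof}
A $c$-path remains a $c$-path if it is translated by the same small vector in all cells. Indeed, the $r_i$ are Lipschitz, and their supremum on each step is attained. If the class of $z$ is full and $i\in I$, then we can go from $z$ to a point with $r_i<c$, make a small step in direction $i$, and return along the translated path. Doing this successively for all $i\in I$ proves the first assertion.

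For the second one we use induction on $I$, the case $I=\emptyset$ being trivial. The class of $z$ is not full if and only if, for some $i\in I$, one has $r_i\ge c$ on the class of $z$ for $\sim_{I\setminus\{i\}}$. In that case the two classes coincide. Hence the set $G$ of all $(z,c,T)$ with a full class is conic, and the relation is conic outside $G$.

Write $G$, taken over all cells, as a union of $k$ convex conic sets. Fix $c$, $T$ and the $z_q$ with $q\notin I$. The corresponding slices of the $k$ sets are connected, so by the first assertion each of them lies in one class. Thus two points of $G$ are equivalent if and only if they are linked by a chain in which consecutive points lie in one slice or are joined by one step. A shortest such chain has at most $2k$ points. The existence of a chain of bounded length is a conic condition.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem-A}]
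(a) On the half-line issuing from $y=0$ we have $r_i=-|z_i|$ and $\omega=r_q=|z_i|$ for $q\ne i$. For $c\le0$ the set $\cK_c$ is therefore the part $|z_i|>-c$ of this half-line. Since $b_F(0)=0$, the formula for $A_F(0,n,\kappa)$ follows. A translation changes $g$ and all $r_q$ by at most $C$ times its length. Hence $A_F$ is finite and Lipschitz in $y$. Monotonicity is clear, and the graph is conic by Lemma~\ref{lem-conic}.

(b) For $c>\gamma$ consider the infimum of those $T$ for which a point with $g<c$ is reached by a $c$-path with vertices in $\{|z|<T\}$. By Lemma~\ref{lem-conic} it is a finite function of $(y,n,\kappa,c)$ with a conic graph. So it is at most $C(|y|+|n|+\kappa+|c|)$.

(c) Put $c=b_F(y)-a$. By \eqref{eq-trap} we have $\omega\ge c+\kappa$ on $\cK_c$. Let $I$ be the set of all $q$ such that $r_q<c$ somewhere on $\cK_c$. Then $i\in I$, and $\cK_c$ is a full class for $\sim_I$ with $T=\infty$. If $c\le0$, then \eqref{eq-two} excludes any change of direction, and $I=\{i\}$.

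If $c>0$, we claim that $y_q\ne0$ for some $q\notin I$. Suppose not, and take $z\in\cK_c$. By Lemma~\ref{lem-conic}, $z$ is joined to $\lambda z$ by a $c$-path for some $\lambda\in(0,1)$. The dilation of this path by $\lambda^k$ is a $\lambda^kc$-path, hence a $c$-path. So $\lambda^kz\in\cK_c$ for all $k\in\N$. But $\omega(\lambda^kz)\to0$, which contradicts $\omega\ge c$.

In both cases we have found a direction $q\notin I$. On $\cK_{c-2h}\subset\cK_c$ we have $r_q-2h\ge c-2h$, and the first assertion follows from \eqref{eq-trap}. The second one follows in the same way, since $\omega=r_q+2\tau_q\ge c+2|y_q|$ on $\cK_c$.
\end{proof}

\section{\bf Proof of Proposition \ref{prop-main}}\label{sec-main}

\subsection{Upper bound}\label{ss-upper}

Let $P_k$ be the operator on $L^2_{\rm loc}(\R)$ which averages over the dyadic intervals of length $2^{-k}$. Put $D_0=P_0$ and $D_k=P_k-P_{k-1}$ for $k\ge1$. On each interval between consecutive integers, the $D_k$ are mutually orthogonal projections of rank at most $2^k$ whose sum is the identity, and $\|D_kf\|\le2^{1-k}\|f'\|$ for $k\ge1$.

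Let $F\subset\partial\Omega$ be a face, and let $y$ and $n$ have integer coordinates. We denote by $\Pi_{F,y,n}u$ the function obtained from the trace of $u$ on the box $y+[0,1]^{N-1}\subset F$ by applying $D_{n_q}$ in the $q$th variable for each $q$. Its norm is taken in $L^2(dy)$.

\begin{lemma}\label{lem-block}
For all $u\in H^1(\Omega)$ one has $\|\Pi_{F,y,n}u\|^2\le CL^{2N+2}\,2^\gamma\,\cE_\kappa(u)$.
\end{lemma}

\begin{proof}
We may assume $\cE_\kappa(u)=1$. In each cell let $v$ be obtained from $u$ by applying $D_{n_q}$ in the variable $z_q$ for all $q\in J$. For $m\in\Z^N$ let $W(m)$ be the norm of $v$ in $L^2(m+[0,1]^N,dz)$. Lemma~\ref{lem-geom}(a) and the properties of $D_k$ give
\begin{equation}\label{eq-W1}
W(m)\le C\,2^{g(m)/2}.
\end{equation}
For $l\notin J$ the derivative $\partial_{z_l}$ commutes with the projections applied, so
\begin{equation}\label{eq-W2}
|W(m+e_l)-W(m)|\le C\,2^{r_l(m)/2}.
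\end{equation}
Along a lattice half-line in a direction $l\notin J$ which leads to a face, $W$ converges to the norm of the projected trace on the corresponding box. For a face inside $\Omega$ this limit is the same from both sides. At the point $y\in F$ it is at least $\|\Pi_{F,y,n}u\|$.

Take the path of Lemma~\ref{lem-A}(b). If a step in a direction $q\in J$ starts at a vertex, then $g<\gamma+1$ already holds at this vertex. So we may assume that there are no such steps. Replace the coordinates of all vertices by their integer parts, divide the segments into unit segments, and remove the loops. We obtain a $(\gamma+C)$-path with at most $CL^N$ steps which ends at a lattice point with $g\le\gamma+C$.

By \eqref{eq-W2}, a unit segment changes $W$ by at most $C2^{\gamma/2}$. A half-line in direction $l$ starts in $\{|z|\le CL\}$, and on it $r_l\le\min\{\gamma+C,\,CL-|z_l|\}$ by Lemma~\ref{lem-geom}(c). So it changes $W$ by at most $CL2^{\gamma/2}$. We add these bounds and use \eqref{eq-W1} at the endpoint.
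\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop-main}(b)]
By Lemma~\ref{lem-geom}(c) and Parseval's identity,
\begin{equation}\label{eq-pars}
\int_{\partial\Omega}u^2\,d\sigma\le C\sum_{F,y,n}2^{-b_F(y)}\|\Pi_{F,y,n}u\|^2 .
\end{equation}
By Lemma~\ref{lem-block} and \eqref{eq-coer}, the term with $A_F(y,n,\kappa)=A$ is at most $C(1+A)^{2N+2}2^{-A}\cE_\kappa(u)$. For $t\ge1$ there are at most $Ct^{2N-2}$ terms with $A\le t$. Hence the terms with $A>t$ contribute at most $Ct^{4N}2^{-t}\cE_\kappa(u)$ in total. Each $\Pi_{F,y,n}$ is bounded and has finite rank, so the trace operator is compact.

Now take $t=a+(4N+1)\log a$ with $a$ large. If $\Pi_{F,y,n}u=0$ whenever $A_F(y,n,\kappa)\le t$, then $\alpha\int_{\partial\Omega}u^2d\sigma\le\cE_\kappa(u)$. These conditions define a subspace of codimension at most $Ct^{2N-2}2^{\Theta(t,\kappa)}$, and the assertion follows.
\end{proof}

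\subsection{Paths near the singular set}

Our test functions will be smoothed indicator functions of sets like $\cK_c$. These sets may be unbounded in the variable $z$, and the energy of such a function could diverge near $S$. We avoid this by enlarging $\cK_c$.

Fix $F,y,n,\kappa$, and put $c=\gamma-C_0$ and $R=ML$, where the constants $C_0$ and $M$ will be chosen in this order. A \emph{relaxed path} is defined like a $c$-path, except that at each point of a step in direction $i$ we only require
\[
r_i<c\quad\text{or}\quad\tau_i>2NR.
\]

\begin{lemma}\label{lem-relax}
One can choose $C_0$ and $M$, depending only on the domain, so that at the endpoint of each relaxed path from $y\in F$ one has $g\ge c$ and $\tau_q\le2NR$ for all $q\in J$.
\end{lemma}

\begin{proof}
The idea is that the path can come close to $S$ only within a two-dimensional slice, in which it can be replaced by a detour. Let $\delta(x)$ be the second smallest of the numbers $d_q(x)$. Let $w$ be the sum of the $\tau_q$ with the two largest omitted. At the starting point $\delta\ge2^{-CL}$. At any point with $\delta\ge2^{-R-1}$, all but one of the $\tau_q$ are at most $R+C$. So, for large $M$,
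\begin{equation}\label{eq-tiny}
\delta\ge2^{-R-1}\ \text{ and }\ \tau_i>2NR\quad\Longrightarrow\quad r_i<c.
\end{equation}
In particular, a relaxed path is a $c$-path as long as $\delta\ge2^{-R-1}$.

\smallskip
\emph{Step 1.} Suppose that a $c$-path leads from a point with $\delta\ge2^{-2R/3}$ to a point $x$ of a cell with $\delta(x)<2^{-R}$. We claim that
\begin{equation}\label{eq-w}
w(x)\le c+C.
\end{equation}
Let $i$ be the direction of the last step, and let $\eps>0$ be a small constant. Go back from $x$ as long as the direction is $i$ and $d_i<\eps\delta(x)$, and let $x^*$ be the point where this stops. By Lemma~\ref{lem-geom}(d) we have $|x-x^*|\le C\eps\delta(x)$. For small $\eps$, each of the ordered numbers $d_q$, apart from the smallest one, changes by a factor of at most $2$ between $x$ and $x^*$. So $w(x)\le w(x^*)+C$, and $x^*$ is not the starting point.

If the direction changes at $x^*$, then $w(x^*)<c$ by \eqref{eq-two}. Otherwise $d_i(x^*)\ge\eps\delta(x)$. Then the two largest $\tau_q(x^*)$ are at least $\tau_i(x^*)-C$, so that $w(x^*)\le r_i(x^*)+C<c+C$. This proves \eqref{eq-w}.

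\smallskip
\emph{Step 2.} For $x$ as in Step~1, let $i<l$ now be the indices of the two smallest $d_q(x)$. By \eqref{eq-w},
\begin{equation}\label{eq-other}
|z_q|\le\tau_q\le CL\quad\text{for } q\ne i,l.
\end{equation}
Freeze $j_q$ and $s_q$ in \eqref{eq-coord} for these $q$. This defines a Lipschitz surface through $x$, parametrized by $(x_i,x_l)$, and we identify it with the plane of these variables. In this plane the walls of level $i$ are vertical lines, and those of level $l$ are Lipschitz graphs over the $x_i$-axis. Within distance $2^{-R/3}$ from $x$, the $d_q$ with $q\ne i,l$ change by a factor of at most $2$, so there are no other walls.

By \eqref{eq-other}, distinct vertical lines are at least $2^{-CL}$ apart. One of them, $x_i=\xi$, lies within $2^{-R}$ of $x$. Near this line, on either side, each gap of level $l$ vanishes identically or is comparable to some $2^{-\eta(z)}$, in which only the variable $z_i$ is unbounded. Hence the value of the gap on the line is either $0$ or at least $2^{-CL}$. Since $d_l(x)<2^{-R}$, one of the graphs meets the line at a point $P$ within distance $C2^{-R}$ from $x$.

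Put $\rho=2^{-R/2}$. Let $\cR$ be the closed curvilinear rectangle bounded by the lines $x_i=\xi\pm\rho$ and by the two coordinate lines in direction $i$ (that is, with $s_l$ constant) through the points $P\pm(0,\rho)$. For large $M$ the point $x$ is interior to $\cR$, and all the walls meeting $\cR$ pass through $P$. On $\cR$ we have $d_i,d_l\le C\rho$, and \eqref{eq-w} and \eqref{eq-other} remain valid. On the vertical sides $d_i=\rho$, and on the other two sides $d_l\asymp\rho$. Consequently $\delta\asymp\rho$ on $\partial\cR$, and
\begin{equation}\label{eq-sides}
r_l\le c+C\ \text{ on the vertical sides},\qquad r_i\le c+C\ \text{ on the other two sides}.
\end{equation}
The constant in \eqref{eq-sides} does not depend on $C_0$ or $M$, and we fix $C_0$ larger than it. Then each arc of $\partial\cR\cap\Omega$ with endpoints in cells is a $\gamma$-path.

The walls divide $\cR\setminus\{P\}$ into sectors, each of which lies in one cell. The sectors are separated by curves going from $P$ to $\partial\cR$. Each of these curves lies in one face and meets $\partial\cR$ exactly once. Therefore, if two points of $\partial\cR$ are connected in $\Omega\cap\cR\setminus\{P\}$, then they are connected by an arc of $\partial\cR\cap\Omega$.

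For $q\ne i,l$ we have $\tau_q\le CL$ and $r_q\ge R-CL$ on $\cR$. So no relaxed step in direction $q$ meets $\cR$. Hence a relaxed path enters and leaves $\cR$ only through $\partial\cR$. It avoids $P$, so its points of entry and exit are joined by a $\gamma$-path.

\smallskip
\emph{Step 3.} Follow a relaxed path from $y$. If $\delta$ falls below $2^{-R}$, choose a point $x$ of the path, lying in a cell, such that $\delta(x)<2^{-R}$ and $\delta\ge2^{-R-1}$ up to $x$. By \eqref{eq-tiny}, Steps~1 and~2 apply, and the point at which the path enters the rectangle belongs to $\cK_\gamma$. If the path leaves the rectangle, then the point of exit also belongs to $\cK_\gamma$ and satisfies $\delta\asymp\rho$, so we can repeat the argument from there. The path has finite Euclidean length, and the process terminates. There are two possible outcomes.

In the first one, the endpoint belongs to $\cK_\gamma$ and satisfies $\delta\ge2^{-R}$. Then $g\ge\gamma>c$ there by \eqref{eq-trap}. In particular $r_q>c$ for $q\in J$, and $\tau_q\le2NR$ by \eqref{eq-tiny}.

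In the second one, the endpoint lies in a rectangle $\cR$ whose point of entry belongs to $\cK_\gamma$. For $q\in J$ we have $r_q\ge\gamma$ on $\cK_\gamma$, and hence also $z_q=y_q$ on $\cK_\gamma$. At the point of entry $|z_i|\ge R/2-CL>|y|$, so $i\notin J$. Moreover, either this point is on a vertical side and $r_l<\gamma$, or $|z_l|\ge R/2-CL>|y|$. So $l\notin J$. By \eqref{eq-other}, on $\cR$ we get $\tau_q\le CL$ for $q\in J$, and $g\ge\omega-CL\ge R-CL\ge c$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[\bf Proof of Proposition \ref{prop-main}(a)]
Put $y_i=0$ for the normal direction $i$ of $F$. In each cell of $\Omega$ consider the lattice given by $z_q=y_q$ for $q\in J$ and $z_q\in y_q+\Z$ for $q\notin J$. Let $\cL$ be the set of the lattice points which are endpoints of relaxed paths from $y$. Let $U$ be the multilinear interpolation of the indicator function of $\cL$ in the variables $z_q$, $q\notin J$.

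For each $q\in J$ divide the interval $[y_q,y_q+1]$ into $\lceil2^{n_q}\rceil$ equal parts. Choose one part, and let $\varphi_q$ be the tent function of height one supported on it. Let $\ell$ be the product of the lengths of the chosen parts, and put
\[
u=U\prod_{q\in J}\varphi_q(z_q).
\]

Consider a face inside $\Omega$. If its normal direction belongs to $J$, then $u$ vanishes near it. Otherwise, on each lattice line leading to the face the indicator function of $\cL$ is eventually constant, with the same value on both sides. Thus $u$ is bounded, and it is locally Lipschitz in $\Omega\setminus S$. Since $\sigma(S)=0$, it belongs to $H^1(\Omega)$ as soon as its gradient is square integrable.

We estimate the energy on each unit cube of the lattice by means of Lemma~\ref{lem-geom}(a). Let $z$ be a vertex of the cube. If $l\notin J$ and $\partial_{z_l}U\not\equiv0$ on the cube, then some edge in direction $l$ has exactly one endpoint in $\cL$. This edge is not a relaxed step, so it contains a point with $r_l\ge c$ and $\tau_l\le2NR$. By \eqref{eq-two}, on the cube
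\[
r_l\ge\max\{c,\,|z|-CL\}-C.
\]
Next, the term $2^\kappa u^2$ and the derivatives in the directions $q\in J$ contribute at most $C\ell\,2^{-g(z)}$, and they contribute nothing unless the cube has a vertex in $\cL$. In that case Lemma~\ref{lem-relax} and \eqref{eq-two} give the same lower bound for $g$. Since $|c|\le CL$, we obtain
\[
\cE_\kappa(u)\le C\ell\sum_{m\in\Z^N}\min\big\{2^{-c},\,2^{CL-|m|}\big\}\le C\ell\,L^N2^{-\gamma}.
\]

On $F$ we have $U\ge2^{-N}$ at all points with $|z_q-y_q|\le\frac12$ for $q\notin J\cup\{i\}$. Hence $\int_{\partial\Omega}u^2d\sigma\ge\ell\,2^{-b_F(y)}/C$, and
\[
\cE_\kappa(u)<CL^N2^{A_F(y,n,\kappa)}\int_{\partial\Omega}u^2\,d\sigma.
\]
The different choices of the parts give at least $2^{|n|}$ such functions. Their supports overlap only in null sets, both in $\Omega$ and on $\partial\Omega$. So the last inequality holds on their span, which proves the assertion.
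\end{proof}

\section{\bf Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec-last}

\subsection{The Weyl law}

\begin{lemma}\label{lem-freq}
Let $\Omega$ be subcritical, $a>0$ and $A_F(y,n,0)\le a$. Then
\[
|n|\le\max\Big\{(N-1)a-\min\Big\{|y|,\frac a2\Big\},\ \frac{(N-2)\nu a}2\Big\}.
\]
\end{lemma}

\begin{proof}
Put $b=b_F(y)$ and $c=b-a$, and let $i$ be the normal direction of $F$. Recall that $A_F(y,0,\kappa)\ge\kappa/\nu$. For $q\in J$ we have $\omega\ge r_q\ge c+2n_q$ on $\cK_c$. So $A_F(y,0,2n_q)\le a$, and $n_q\le\nu a/2$. This settles the case in which $J$ has at most $N-2$ elements.

Now let $n_q>0$ for all $q\ne i$. Then $\cK_c$ is an arc of the coordinate line in direction $i$ issuing from $y$. On it $r_q-r_i>2n_q$, that is, $\tau_i-\tau_q>n_q$. Dilate this arc by a large factor $\lambda$ in the variable $z$. On the dilated arc $d_i\le C2^{-\lambda n_q}d_q$, so by Lemma~\ref{lem-geom}(d) the function $d_q$ varies there by a factor of at most $2$. Letting $\lambda\to\infty$, we see that each $\tau_q$ with $q\ne i$ is constant on $\cK_c$.

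Let $\tau\le b$ be the largest of these constants, and let $T$ be the infimum of $\tau_i$ on $\cK_c$. The inequalities $r_i=b-\tau_i<c$ and $r_q-2n_q\ge c$ give
\begin{equation}\label{eq-T}
T\ge a,\qquad2(n_q+\tau_q)\le T+a,\qquad|n|\le\frac{N-1}2\,(T+a)-b.
\end{equation}
If $T=a$, then $|n|\le(N-1)a-|y|$.

Let $T>a$. Then $r_i\le b-T<c$ on $\cK_c$. By continuity, the arc $\cK_c$ cannot be prolonged within $\Omega$. On it we have $r_q\ge c':=b+T-2\tau$ for $q\ne i$, so $\cK_{c'}\subset\cK_c$. Also $\omega\ge c'+2\tau$ on $\cK_c$. By \eqref{eq-trap},
\[
\frac{2\tau}\nu\le A_F(y,0,2\tau)\le2\tau-T,\qquad\text{whence}\qquad b\ge\tau\ge\frac{\nu T}{2(\nu-1)}.
\]
Together with $2\tau\le T+a$ this gives $T\le(\nu-1)a$. By \eqref{eq-T},
\[
|n|\le\frac{N-1}2\,(T+a)-\frac{\nu T}{2(\nu-1)}.
\]
The right-hand side is affine in $T$. It is at most $(N-1)a-a/2$ for $T=a$, and it equals $(N-2)\nu a/2$ for $T=(\nu-1)a$.
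\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
The bounds for $d=\Theta(1,0)$ follow from the formula for $A_F(0,n,0)$ and from Lemma~\ref{lem-freq}.

Let $(N-2)\nu<2(N-1)$. For $\Gamma\subset\partial\Omega$ let $\mathfrak n(\alpha,\Gamma)$ be the maximal dimension of a subspace on which $\alpha\int_\Gamma u^2d\sigma>\cE_0(u)$ for $u\ne0$. By the min-max principle,
\begin{equation}\label{eq-fan}
\mathfrak n(\alpha,\Gamma_1\cup\Gamma_2)\le\mathfrak n\Big(\frac\alpha{1-t},\Gamma_1\Big)+\mathfrak n\Big(\frac\alpha t,\Gamma_2\Big),\qquad0<t<1.
\end{equation}
We first show that for each closed $\Gamma\subset\partial\Omega$
\begin{equation}\label{eq-small}
\limsup_{\alpha\to+\infty}\alpha^{1-N}\mathfrak n(\alpha,\Gamma)\le C\sigma(\Gamma).
\end{equation}
It suffices to do this for the model domain. Let $a=\log\alpha$ and fix a small $\eps>0$. Split $\Gamma\setminus S$ into the part $\Gamma'$ on which $|y|>\eps a$ and the remaining part $\Gamma''$.

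For $\Gamma'$ we repeat the proof of Proposition~\ref{prop-main}(b), keeping in \eqref{eq-pars} only the boxes which meet $\Gamma'$. By Lemma~\ref{lem-freq}, the projections which have to vanish satisfy $|n|\le(N-1-\eps')a$ with some $\eps'>0$. Hence $\mathfrak n(2\alpha,\Gamma')=o(\alpha^{N-1})$.

Let $x$ be a point of $\Gamma''$ on a face with normal direction $i$. If $\eps$ is small and $\alpha$ is large, then at $x$ the numbers $d_q$, $q\ne i$, and the adjacent gap $h_i$ are at least $\alpha^{-1/2}$. So within distance $\alpha^{-1/2}/C$ from $x$ the domain is one side of a Lipschitz graph. Let $\varrho$ be a small constant multiple of $1/\alpha$. Choosing a maximal $\varrho$-separated subset of $\Gamma''$ in each face, we cover $\Gamma''$ by the bases of sets contained in $\Omega$ which are uniformly bi-Lipschitz to a cube of side $\varrho$ and have bounded overlap. Their number is at most
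\[
C\alpha^{N-1}\sigma\big(\{x\in\partial\Omega:\dist(x,\Gamma)\le C/\alpha\}\big).
\]
If $u$ has mean zero on each of these sets, then $\int_{\Gamma''}u^2d\sigma\le C\varrho\,\cE_0(u)\le\cE_0(u)/(2\alpha)$. So the same number bounds $\mathfrak n(2\alpha,\Gamma'')$, and \eqref{eq-small} follows from \eqref{eq-fan}.

We return to the original domain. Choose a compact, smoothly bounded piece $\Gamma_1$ of the regular part of $\partial\Omega$ such that $\Gamma_2=\overline{\partial\Omega\setminus\Gamma_1}$ has small measure. Let $\Omega'\subset\Omega$ be a smooth open set which coincides with $\Omega$ near $\Gamma_1$. For smooth domains it is known that
\[
\mathfrak n(\alpha,\Gamma_1)=w_N\,\sigma(\Gamma_1)\,\alpha^{N-1}+o(\alpha^{N-1});
\]
this is the Weyl law for the Steklov problem whose weight is the indicator function of $\Gamma_1$, see \cite{agr,roz}. The same formula then holds for $\Omega$. Indeed, restriction to $\Omega'$ gives the upper bound. Multiplication by a cut-off function equal to one near $\Gamma_1$ gives the lower bound, since by Rellich's theorem the terms with derivatives of the cut-off are arbitrarily small on a subspace of finite codimension in $H^1(\Omega')$.

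Now use \eqref{eq-fan} and \eqref{eq-small}, and let first $\sigma(\Gamma_2)\to0$ and then $t\to0$. This gives the required asymptotics for $\mathfrak n(\alpha,\partial\Omega)=\cN(Q^\Omega_\alpha,-1)$. Finally, the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact by \eqref{eq-maz}. So for each $t>0$ we have $\cE_0(u)\le(1+t)\|\nabla u\|^2_{L^2(\Omega)}$ on a subspace of some finite codimension $k_t$, and
\[
\cN(Q^\Omega_\alpha,-1)\le\cN(Q^\Omega_\alpha,0)\le\cN(Q^\Omega_{(1+t)\alpha},-1)+k_t.
\]
This completes the proof.
\end{proof}

\subsection{Examples}\label{ss-ex}

We prove the three parts of Theorem~\ref{thm4}. Below, $\varphi$ is a fixed non-zero function from $C_0^\infty(1,2)$.

\smallskip
\emph{{\rm(a)} A cuspidal edge.} For $N\ge2$ and a rational $p\in(1,2)$ let
\[
\Omega=\big\{0<x_1<1,\ |x_2|<x_1^p\big\}\times(0,1)^{N-2}.
\]
By separation of variables and \cite{kp} we are in case (A) with $\nu=2/(2-p)$. The domain is a single cell, with $\tau_2=p\max\{0,-z_1\}+|z_2|$ and $\tau_q=|z_q|$ for $q\ne2$. On the face $F=\{x_2=x_1^p\}$ take $y=(-\zeta,0,\dots,0)$ with $0\le\zeta\le1/(2-p)$. Then $b_F(y)=\zeta$, and on the normal line through $y$
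\[
r_1=(p-1)\zeta+|z_2|,\qquad\omega=r_q=(p+1)\zeta+|z_2|\quad(q\ge3).
\]
So $\cK_{\zeta-1}$ is contained in this line. By \eqref{eq-trap}, $A_F(y,n,\kappa)\le1$ if
\[
\kappa\le1+p\zeta,\qquad2n_1\le1-(2-p)\zeta,\qquad2n_q\le1+p\zeta\quad(q\ge3).
\]
For $N=2$ and $\zeta=1$ the extreme values are $\kappa=p+1$ and $n_1=(p-1)/2$, which are the exponents in the counting law of \cite{kp}. For $\zeta=1/(2-p)$ one can take $\kappa=\nu$ and $n_q=\nu/2$ for all $q\ge3$. Hence $d\ge(N-2)\nu/2$. If this number exceeds $N-1$, then equality holds by Theorem~\ref{thm3}.

\smallskip
\emph{{\rm(b)} A horn attached along a seam.} Let $\Omega\subset(0,\frac12)\times\R^2$ have the section $\Omega_t=D\cup G_t$ at $x_1=t$, where
\[
D=(-1,1)\times(-1,0),\qquad G_t=\big\{(x_2,x_3):\ 0\le x_3<t^2,\ |x_2|<t^3+x_3\big\}.
\]
On the lateral boundary, $d\sigma$ is comparable to the product of $dx_1$ and the length on $\partial\Omega_t$. The boundary of the box $(0,\frac12)\times D$ and the end $x_1=\frac12$ are controlled by the trace inequality for Lipschitz domains.

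For $k\ge2$ put $e=\int_{\Omega_t}(|\nabla u|^2+k^2u^2)$. The set $G_t$ is convex, and its diameter and inradius are of order $\ell=t^2$. If $k\ell\ge1$, then $\int_{\partial G_t}u^2\le Ce/k$. If $k\ell<1$, we use $\int_{\partial G_t}u^2\le C\ell(e+\bar u^2)$, where $\bar u$ is the mean of $u$ over $G_t$. Clearly $\bar u^2\le C(k\ell)^{-2}e$. Also $\bar u^2\le Ce\log(1/\ell)$, because $G_t$ is joined to the middle of $D$ by a chain of $O(\log(1/\ell))$ discs with bounded overlap in which consecutive discs share a fixed fraction of their areas. Using the first bound for $k\ell\ge(\log k)^{-1/2}$ and the second one otherwise, we get
\[
\int_{\partial\Omega}u^2\,d\sigma\le\frac{C\sqrt{\log k}}k\int_\Omega\big(|\nabla u|^2+k^2u^2\big)\,dx.
\]
Hence $E_1(Q^\Omega_\alpha)\ge-C\alpha^2\log\alpha$ for large $\alpha$.

For the converse, let $t$ be small, $\Lambda=\log(1/t)$, and
\[
u=\Lambda^{-1}\varphi(x_1/t)\log\big(1+\max\{x_3,0\}/t^3\big).
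\]
Then $\int_\Omega|\nabla u|^2\le Ct/\Lambda$, $\int_\Omega u^2\le Ct^5$ and $\int_{\partial\Omega}u^2\ge t^3/C$. Choose $t$ so that $\alpha t^2\Lambda$ equals a large constant. We obtain $E_1(Q^\Omega_\alpha)\le-1/(Ct^4\Lambda)\le-\alpha^2\log\alpha/C$.

\smallskip
\emph{{\rm(c)} A wedge attached by a fin.} Let $\Omega\subset(0,\frac12)\times\R^3$ have the section $\Omega_t=D\cup G_t\cup V_t$ at $x_1=t$, where, in the variable $x'=(x_2,x_3,x_4)$,
\begin{gather*}
D=(-1,1)^2\times(-1,0),\qquad G_t=\big\{|x_2|<t^2,\ 0<x_3<x_4<t^2\big\},\\
V_t=\big\{|x_2|<t^4,\ 0<x_3<t^3,\ 0\le x_4\le x_3\big\}.
\end{gather*}
As in (b), it suffices to estimate the trace on the sections of the lateral boundary. We claim that if $\|u\|_{H^1(\Omega_t)}=1$ and $t$ is small, then, with $\Lambda=\log(1/t)$,
\begin{equation}\label{eq-fin}
\int_{\partial G_t\cup\partial V_t}u^2\le C/\Lambda.
\end{equation}
We use the trace embedding of $H^1$ into $L^4$ of the boundary, valid in three dimensions. The base $x_4=0$ of $V_t$ lies on $\partial D$ and has area $2t^7$, so the integral of $u^2$ over it is at most $Ct^{7/2}$. Integration in $x_4$ gives $\int_{V_t}u^2\le Ct^6$. Hence
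\[
\int_{\partial V_t}u^2\le C\int_{V_t}\big(t^{-4}u^2+t^4|\nabla u|^2\big)\le Ct^2.
\]

Let $\bar u$ be the mean of $u$ over $G_t$. For $\varrho\in[t^{7/2},t^3/2]$ let $\mu$ and $\mu'$ be the means of $u$ over the strips $\{|x_2|<t^4,\ \varrho<x_3<2\varrho\}$ in the planes $x_4=0$ and $x_4=x_3$. The same embedding for $D$, and its scale invariant version for $u-\bar u$ in $G_t$, give $|\mu|+|\mu'-\bar u|\le Ct^{-15/8}$. Moreover,
\[
|\mu-\mu'|^2\le Ct^{-4}\int_{V_t\cap\{\varrho<x_3<2\varrho\}}|\nabla u|^2,
\]
and for a suitable $\varrho$ the last integral is at most $C/\Lambda$. Thus $\bar u^2\le Ct^{-4}/\Lambda$. Since $\int_{\partial G_t}u^2\le C(t^2+t^4\bar u^2)$, we obtain \eqref{eq-fin}.

Put $t_0=2^{-K\alpha}$ with a large constant $K$. For $t<t_0$ we apply \eqref{eq-fin}. For $t\ge t_0$ we apply
\[
\int_{\partial\Omega_t}u^2\le C\int_{\Omega_t}\big(t^{-4}u^2+|u||\nabla u|\big).
\]
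This gives $E_1(Q^\Omega_\alpha)\ge-C(\alpha^2+\alpha t_0^{-4})\ge-2^{C\alpha}$ for large $\alpha$. By monotonicity, $E_1(Q^\Omega_\alpha)$ is finite for all $\alpha$.

For the converse, let $v=0$ on $D$, $v=x_4/x_3$ on the sets $V_t$, and $v=1$ on the sets $G_t$. Let $\chi$ be a smooth function with $\chi=0$ on $[0,20]$ and $\chi=1$ on $[40,\infty)$. For small $t$ put
\[
u=\varphi(x_1/t)\,\chi\big(|x'|/t^4\big)\,v.
\]
Then $\int_\Omega|\nabla u|^2\le Ct^5\Lambda$, $\int_\Omega u^2\le Ct^7$ and $\int_{\partial\Omega}u^2\ge t^5/C$. Choosing $t$ so that $\Lambda$ is a small constant multiple of $\alpha$, we obtain $E_1(Q^\Omega_\alpha)\le-t^{-2}\le-2^{\alpha/C}$ for large $\alpha$. This completes the proof of Theorem~\ref{thm4}. \qed

\end{document}
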